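\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Regular Darboux transformations of the Whittaker--Hill operator]
{A short proof of regularity for Darboux transformed Whittaker--Hill operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hemery and Veselov determined which Darboux transformations of the Whittaker--Hill operator by its elementary eigenfunctions are non-singular. We prove their theorem in one step: a real zero of the wronskian would violate Parseval's identity for the eigenfunctions of the opposite periodicity. The converse and the spectral properties of the transformed operators are also derived directly.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Darboux and Crum \cite{Crum} it has been known that solutions $\psi_1,\dots,\psi_k$ of Schr\"odinger equations $-\psi''+u\psi=\lambda\psi$ produce a new potential
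$$\tilde u=u-2D^2\log|W(\psi_1,\dots,\psi_k)|,\qquad D=\frac{d}{dx}.$$
It is non-singular exactly when the wronskian $W$ has no real zeros. Krein \cite{Krein} found a sufficient condition for this: the monic polynomial $P$ whose roots are the chosen eigenvalues should be non-negative on the spectrum. For discrete spectrum a complete criterion was given by Adler \cite{Adler} (see \cite{GG} for an account of both results).

A periodic example with many elementary eigenfunctions is the {\it Whittaker--Hill operator}
\begin{equation}\label{WH}
L=-D^2+u(x),\qquad u=-4\alpha s\cos 2x-2\alpha^2\cos 4x,
\end{equation}
with integer $s$. It is {\it semifinite-gap}: from some point on, every second gap of its spectrum is closed \cite{MW,DM}. Hemery and Veselov \cite{HV} proved that a wronskian of its elementary eigenfunctions has no real zeros if and only if these are taken in {\it clusters}, and so obtained a family of smooth trigonometric potentials with the same spectrum. They treat one cluster by deformation in $\alpha$ and Sturm's comparison theorem, add further clusters by induction, and deduce the converse from inverse spectral theory.

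The shortest alternative that we know avoids the deformation. One shows that the zeros of two solutions from the same gap alternate, and that their wronskian is monotone between these zeros and has one sign at all of them, as in Fern\'andez, Mielnik, Rosas-Ortiz and Samsonov \cite[Proposition 1]{FMRS}. Such transformations are then composed, as in Correa, Jakubsk\'y and Plyushchay \cite[Section 3.2]{CJP}. This is still an induction. It needs the composition rule for wronskians, a check at each stage that the remaining eigenfunctions again bound a common gap, and a separate step for the ground state.

In this paper we handle all the clusters at once, using no interlacing of zeros and no intermediate operators. If the wronskian of $k$ eigenfunctions vanishes at a point, then a combination of them has a zero of order at least $k$ at both ends of a period. The quadratic form of $P(L)$ vanishes on this combination, whereas Parseval's identity shows that the form is positive definite. The whole proof consists of Proposition \ref{solv} and Theorem \ref{main}, and quotes only the textbook facts recalled in Section 2. We then recover the converse and the spectral theorem of \cite{HV}.

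We should say where the ingredients come from. The positivity of $P$ is Krein's condition. Turning a vanishing determinant into a null vector of a positive form is a classical device for orthogonal polynomials (see \cite[Section 2.5]{Sze} and \cite{KS}), and also underlies Jacobi's theory of conjugate points. Locating explicit eigenfunctions by counting their zeros is customary for quasi-exactly solvable operators. We have not seen the argument below in the periodic setting, but we know Krein's note only through later accounts and have not compared it with his own proof.

\section{Whittaker--Hill equation}

We begin with the standard facts about $L=-D^2+u$ for an arbitrary smooth real $\pi$-periodic potential. A function has {\it multiplier} $\pm1$ if $\psi(x+\pi)=\pm\psi(x)$. The corresponding eigenvalue problems are called periodic and anti-periodic. Each is self-adjoint, and its real eigenfunctions provide an orthonormal basis of $L^2(a,a+\pi)$ for any $a$ \cite[Chapter 7]{CL}.

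\medskip
{\bf Oscillation Theorem} \cite[Chapter 8, Theorem 3.1]{CL}.
{\it The periodic and anti-periodic eigenvalues, counted with multiplicity, form a sequence
\begin{equation}\label{order}
E_0<E_1^-\le E_1^+<E_2^-\le E_2^+<\dots\to\infty,
\end{equation}
where $E_0$ is periodic and $E_n^\pm$ have multiplier $(-1)^n$. The eigenfunction of $E_0$ has no zeros, and those of $E_n^\pm$ have exactly $n$ zeros in $[0,\pi)$. The eigenvalues $\gamma_1<\gamma_2<\dots$ of the Dirichlet problem $\psi(0)=\psi(\pi)=0$ satisfy $E_n^-\le\gamma_n\le E_n^+$.}
\medskip

We call $[E_n^-,E_n^+]$ the $n$-th {\it gap}. It is {\it closed} if $E_n^-=E_n^+$ and {\it open} otherwise. If $\Delta(\lambda)$ is Hill's discriminant, the trace of the shift by $\pi$ on the solutions of $L\psi=\lambda\psi$, then the numbers (\ref{order}) are the roots of $\Delta=\pm2$, and the spectrum of $L$ on the line is the set $|\Delta|\le2$ (see \cite[Section XIII.16]{RS}).

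Let now $L$ be the operator (\ref{WH}) with real $\alpha\ne0$. Changing the signs of both $\alpha$ and $s$ does not affect it, so we take $s$ to be a positive integer and put
$$m=[s/2],\qquad \varepsilon=(-1)^{s-1}.$$
Denote the eigenvalues with multiplier $\varepsilon$, in increasing order, by $\lambda_0,\lambda_1,\dots$ for odd $s$ and by $\lambda_1,\lambda_2,\dots$ for even $s$, and their eigenfunctions by $\psi_j$. In both cases $\lambda_{2j-1}$ and $\lambda_{2j}$ are the two ends of one gap. The first $s$ indices form the set
$$S=\{0,\dots,2m\}\quad(s=2m+1),\qquad S=\{1,\dots,2m\}\quad(s=2m).$$
The eigenvalues with the {\it opposite} multiplier $-\varepsilon$ will be denoted by $\mu_n$, and their orthonormal eigenfunctions by $\chi_n$.

Let $\mathcal T$ be the $s$-dimensional space of real trigonometric polynomials in the exponentials $e^{inx}$, $n=1-s,\,3-s,\dots,s-1$. The following proposition identifies the $\psi_j$, $j\in S$, with the elementary eigenfunctions used in \cite{HV}, with the same numbering.

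\begin{prop}\label{solv}
The functions $\psi_j$, $j\in S$, form a basis of $U=e^{\alpha\cos2x}\,\mathcal T$. The eigenvalues $\lambda_j$, $j\in S$, are simple.
\end{prop}

\begin{proof}
Differentiation gives $L(e^{\alpha\cos2x}\varphi)=e^{\alpha\cos2x}(K-2\alpha^2)\varphi$, where
$$K=-D^2+4\alpha\sin2x\,D-4\alpha(s-1)\cos2x,$$
$$Ke^{inx}=n^2e^{inx}+2\alpha(n-s+1)e^{i(n+2)x}-2\alpha(n+s-1)e^{i(n-2)x}.$$
So $L$ preserves $U$. The elements of $U$ have multiplier $\varepsilon$, hence $L$ is symmetric on $U$ and has an eigenbasis there. A non-zero element of $\mathcal T$ is $e^{i(1-s)x}$ times a polynomial in $e^{2ix}$ of degree at most $s-1$, so it has at most $s-1$ zeros in $[0,\pi)$. By the Oscillation Theorem the eigenvalues of $L$ on $U$ are therefore among the $\lambda_j$, $j\in S$. These have total multiplicity $s=\dim U$, which proves the first claim.

If one of them were double, two eigenfunctions in $U$ would have a non-zero constant wronskian. But this wronskian is $e^{2\alpha\cos2x}$ times a trigonometric polynomial, and $e^{-2\alpha\cos2x}$ is not a trigonometric polynomial.
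\end{proof}

Since $u$ is even, simplicity implies that each $\psi_j$, $j\in S$, is either even or odd. The higher gaps are described by the following known result. It plays no part in the proof of regularity, and a short derivation is included in the Appendix.

\begin{theorem}[\cite{MW,DM}]\label{gaps}
The gap $[\lambda_{2j-1},\lambda_{2j}]$ of the operator (\ref{WH}) is open for $j\le m$ and closed for $j>m$.
\end{theorem}

\section{Clusters and an example}

Write $\psi_j=e^{\alpha\cos2x}\varphi_j$. For a subset $I=\{i_1,\dots,i_k\}$ of $S$ put
$$W_I=W(\psi_{i_1},\dots,\psi_{i_k}),\qquad V_I=W(\varphi_{i_1},\dots,\varphi_{i_k})=e^{-k\alpha\cos2x}W_I.$$
Following \cite{HV}, the {\it clusters} are the pairs $\{2j-1,2j\}$, $1\le j\le m$, together with $\{0\}$ when $s$ is odd. A {\it cluster subset} is a non-empty union of clusters.

For $s=3$, for instance, we have
$$\varphi_0=1+C\cos2x,\quad \varphi_1=\sin2x,\quad \varphi_2=\cos2x-C,\qquad C=\frac{\sqrt{1+16\alpha^2}-1}{4\alpha},$$
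with $|C|<1$. The two-element subsets give
$$V_{\{1,2\}}=-2(1-C\cos2x),\quad V_{\{0,1\}}=2(C+\cos2x),\quad V_{\{0,2\}}=-2(1+C^2)\sin2x,$$
and only the first of these has no zeros. The difference is visible in the spectrum. There are anti-periodic eigenvalues between $\lambda_0$ and $\lambda_1$, but none between $\lambda_1$ and $\lambda_2$. Thus $(\lambda-\lambda_1)(\lambda-\lambda_2)$ is positive on the anti-periodic spectrum, while the other two products are not.

\section{Darboux transformed Whittaker--Hill operators}

To a $k$-element subset $I\subset S$ we attach the polynomial
$$P(\lambda)=\prod_{i\in I}(\lambda-\lambda_i).$$
The differential operator $P(L)$ has order $2k$ and annihilates every $\psi_i$, $i\in I$. We write $(f,g)$ for the integral of $fg$ over a period.

\begin{theorem}[{\cite[Theorem 2]{HV}}]\label{main}
If $I$ is a cluster subset, then $W_I(x)\neq0$ for all real $x$.
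\end{theorem}

\begin{proof}
By (\ref{order}) no $\mu_n$ lies in a gap $[\lambda_{2j-1},\lambda_{2j}]$, and for odd $s$ all the $\mu_n$ exceed $\lambda_0$. So each cluster contributes a positive factor to $P(\mu_n)$. Since $\mu_n\to\infty$, we have $P(\mu_n)\ge c>0$ for all $n$. If $g$ is smooth and compactly supported in an interval $(a,a+\pi)$, then integration by parts and Parseval's identity give
\begin{equation}\label{pos}
(P(L)g,g)=\sum_nP(\mu_n)(g,\chi_n)^2\ \ge\ c\,(g,g).
\end{equation}

Suppose that $W_I(a)=0$. Then some non-zero linear combination $f$ of the $\psi_i$, $i\in I$, satisfies
$$f(a)=f'(a)=\dots=f^{(k-1)}(a)=0.$$
The same holds at $a+\pi$, because $f(x+\pi)=\varepsilon f(x)$. Fix a smooth function $\theta(t)$ equal to $0$ for $t\le\frac12$ and to $1$ for $t\ge1$, and apply (\ref{pos}) to
$$g(x)=\theta\Big(\frac{x-a}{\delta}\Big)\,\theta\Big(\frac{a+\pi-x}{\delta}\Big)f(x),\qquad \delta\to+0.$$
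Outside the two end intervals of length $\delta$ we have $P(L)g=P(L)f=0$. On these intervals $f^{(q)}=O(\delta^{k-q})$ for all $q\le2k$, and so $g^{(q)}=O(\delta^{k-q})$ by the Leibniz rule. Hence $g\cdot P(L)g=O(\delta^{k})\,O(\delta^{-k})$ is bounded there. Thus the left side of (\ref{pos}) is $O(\delta)$, while the right side tends to $c\,(f,f)>0$. This is a contradiction.
\end{proof}

We turn to the transformed operators. For any subset $I\subset S$ such that $W_I$ has no real zeros, define
\begin{equation}\label{LI}
\begin{split}
L_I&=L-2D^2\log|W_I|\\
&=-D^2+4\alpha(2k-s)\cos2x-2\alpha^2\cos4x-2D^2\log|V_I|,
\end{split}
\end{equation}
$$A\psi=\frac{W(\psi_{i_1},\dots,\psi_{i_k},\psi)}{W_I}=\psi^{(k)}-\frac{W_I'}{W_I}\,\psi^{(k-1)}+\dots$$
Here $A$ is the unique monic operator of order $k$ whose kernel is spanned by the $\psi_i$, $i\in I$. This kernel is invariant under $x\mapsto x+\pi$ and $x\mapsto-x$. Therefore $A$ has $\pi$-periodic coefficients and multiplies the parity of a function by $(-1)^k$. In particular $W_I'/W_I$ is odd and periodic, so the potential of $L_I$ is smooth, even and $\pi$-periodic.

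We need two standard identities (see \cite{Crum,AS}), whose proofs we recall. The star denotes the formal adjoint.

\begin{prop}\label{inter}
$AL=L_IA$ and $A^*A=P(L)$.
\end{prop}

\begin{proof}
By the choice of the potential in (\ref{LI}), the operator $AL-L_IA$ has order less than $k$. It annihilates $k$ functions with non-vanishing wronskian, so it is zero.

Taking adjoints we get $LA^*=A^*L_I$, so $A^*A$ commutes with $L$. Any real symmetric operator $B=b(x)D^n+\dots$ commuting with $L$ is a polynomial in $L$. Indeed, symmetry forces $n$ to be even, the leading term of $[B,L]=0$ gives $b'=0$, and subtracting a multiple of $L^{n/2}$ lowers the order. For $B=A^*A$ this polynomial is monic of degree $k$ and vanishes at the $k$ distinct points $\lambda_i$, $i\in I$. So it equals $P$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3]{HV}}]\label{spec}
For a cluster subset $I$ the operator $L_I$ is non-singular and $\pi$-periodic, and has the same Hill discriminant, hence the same semifinite-gap spectrum, as $L$. If $0\notin I$, then the Dirichlet eigenvalues of $L$ and $L_I$ occupy opposite ends of the gap $[\lambda_{2j-1},\lambda_{2j}]$ whenever $\{2j-1,2j\}\subset I$, and coincide in all other gaps.
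\end{theorem}

\begin{proof}
Theorem \ref{main} allows us to use Proposition \ref{inter}. It shows that for $P(\lambda)\ne0$ the operator $A$ maps the solutions of $L\psi=\lambda\psi$ isomorphically onto those of $L_I\psi=\lambda\psi$. Since $A$ commutes with the shift by $\pi$, the discriminants agree for these $\lambda$, and by continuity for all $\lambda$.

For an even periodic potential, a solution vanishing at $0$ and $\pi$ is odd about both points, hence $2\pi$-periodic. Conversely, an odd $2\pi$-periodic solution vanishes at $0$ and $\pi$. So the unique Dirichlet eigenvalue in a gap is the end which has an odd eigenfunction.

Let $0\notin I$, so that $k$ is even and $A$ preserves parity. In a gap not selected by $I$ we have $P(\gamma_n)\ne0$. Then $A$ takes the odd eigenfunction of $L$ to an odd eigenfunction of $L_I$, and $\gamma_n$ does not move.

In a selected gap let $\lambda_i$ be the end other than $\gamma_n$, so that $\psi_i$ is even. Take a non-zero odd solution $\eta$ of $L\eta=\lambda_i\eta$. The shift by $\pi$ has determinant $1$ on the solution space, so
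$$\eta(x+\pi)=\varepsilon\eta(x)+b\,\psi_i(x)$$
for some constant $b$. As $A\psi_i=0$, the odd function $A\eta$ has multiplier $\varepsilon$. It is non-zero, since the only solutions of $L\psi=\lambda_i\psi$ in the kernel of $A$ are the multiples of $\psi_i$. Hence $\lambda_i$ is the Dirichlet eigenvalue of $L_I$ in this gap.
\end{proof}

Thus the cluster subsets of $\{1,\dots,2m\}$ give $2^m-1$ distinct isospectral partners of $L$. The converse of Theorem \ref{main} follows from the same positivity, read in the other direction.

\begin{corollary}[{\cite[Corollary 1]{HV}}]
A non-empty subset $I\subset S$ whose wronskian $W_I$ has no real zeros is a cluster subset.
\end{corollary}

\begin{proof}
Since $A$ has periodic coefficients, Proposition \ref{inter} gives
$$P(\mu_n)=(A^*A\chi_n,\chi_n)=(A\chi_n,A\chi_n)\ge0$$
for all $n$. Suppose that $I$ selects just one end of a gap $[E_l^-,E_l^+]$. Then $P$ has a single simple root between $E_{l-1}^+$ and $E_{l+1}^-$ (where $E_0^+=E_0$), and takes opposite signs at these two points. This is impossible, since both of them are among the $\mu_n$.
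\end{proof}

\section{Appendix: the closed gaps}

Here we prove Theorem \ref{gaps}. The gaps with $j\le m$ are open by Proposition \ref{solv}. For the others we use an observation from \cite{HV} about the full set $I=S$. The wronskian $V_S$ is proportional to that of the exponentials $e^{inx}$ spanning $\mathcal T$. Their frequencies add up to zero, so $V_S$ is a non-zero constant. By (\ref{LI}) the potential of $L_S$ is then $u(x+\pi/2)$.

Let $j>m$, and choose an eigenfunction $\psi$ with eigenvalue $\lambda_{2j}$ which has a definite parity $\sigma=\pm1$. It does not belong to $U=\ker A$. So $h=A\psi$ is a non-zero eigenfunction of $L_S$ with multiplier $\varepsilon$ and parity $(-1)^s\sigma$. Therefore $\hat\psi(x)=h(x+\pi/2)$ is an eigenfunction of $L$ with eigenvalue $\lambda_{2j}$, and
$$\hat\psi(-x)=(-1)^s\sigma\,h(x-\pi/2)=(-1)^s\sigma\varepsilon\,h(x+\pi/2)=-\sigma\hat\psi(x).$$
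The functions $\psi$ and $\hat\psi$ have opposite parities, so $\lambda_{2j}$ is double and the gap is closed.

\section{Concluding remarks}

When $0\notin I$ even the cut-off in the proof of Theorem \ref{main} can be dropped. Write $P=QR$, where $Q$ and $R$ have degree $k/2$. The operators $Q(L)$ and $R(L)$ have order $k$, so moving them on or off $f$ produces no boundary terms, and the contradiction takes one line:
$$0=(f,P(L)f)=(Q(L)f,R(L)f)=\sum_nP(\mu_n)(f,\chi_n)^2>0.$$

The proof of Theorem \ref{main} uses neither the form of the potential nor the simplicity of the eigenvalues, so it covers $\alpha=0$ as well. In fact it applies to any smooth real $\pi$-periodic potential and any finite set of gaps, of either parity, with or without the ground state. One works on an interval of length $2\pi$ and takes for $\chi_n$ the eigenfunctions with $\chi(x+2\pi)=-\chi(x)$. Their eigenvalues satisfy $\Delta(\mu_n)=0$, so they lie strictly inside the spectral bands, where $P$ is positive.

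\end{document}
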